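\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Ax}{\mathfrak{A}}
\newcommand{\Bx}{\mathfrak{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\title{Supercharacters of the unit group of a reduced algebra:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.\,N.\,Panov's theorem on the supercharacter theory of the group of invertible elements of a reduced algebra. The supercharacters are obtained by averaging a Fourier basis over the superclasses. The same proof covers the finite groups of triangular type.
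\end{abstract}

\section{Introduction}

For many finite solvable groups, beginning with the unitriangular group, a list of the irreducible characters is out of reach. The supercharacter theories of P.\,Diaconis and I.\,M.\,Isaacs \cite{DI} offer a substitute: irreducible characters and conjugacy classes are merged into larger blocks that can be described. The model is the theory of basic characters of C.\,A.\,M.\,Andr\'e \cite{A} and Ning Yan \cite{Yan}, which is extended in \cite{DI} to all algebra groups $1+J$.

In \cite[Theorem 4.5]{P1}, A.\,N.\,Panov built such a theory for the unit group of a reduced algebra over a finite field. His proof checks the axioms one at a time. Constancy on superclasses is a computation with induced characters. Disjointness rests on the theorem of \cite{DI} for algebra groups, on Mackey's restriction formula, and on a case analysis with the intertwining number theorem. The numbers of supercharacters and superclasses are compared by inclusion--exclusion, starting from the equality of the numbers of orbits in a space and in its dual. The paper \cite{P2} treats groups of triangular type by the same plan; see also the survey \cite{P3}.

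Here we prove Panov's theorem, with his characters, classes and parameters, without these tools (Theorem \ref{main}). The group whose orbits are the superclasses permutes, up to scalars, the additive characters of the cosets $h+J$. So the nonzero averages of these functions, one for each orbit, are an orthogonal basis of the space of superclass functions. Lemma \ref{key} determines which averages are nonzero, and Proposition \ref{formula} identifies the supercharacters with their Fourier transforms in $h$. Constancy, disjointness and the count then follow together. From character theory we use only the orthogonality relations and the formula for an induced character.

Several ingredients are due to others. The monomial action on a Fourier basis is Yan's method for the unitriangular group \cite{Yan}; see \cite[\S 2]{DG}, which also presents M.\,Jedlitschky's version of it. Proposition \ref{formula} is a formula of Kirillov type. Such formulas appear in \cite{DI} and, after the main theorem has been proved, in \cite[\S 6]{P2}. The closest argument to ours is in \cite{P4}, where one-sided averaging and Fourier orthogonality are applied to other supercharacter theories. There the admissible elements $h$ centralize every linear form of an orbit, which fails in the present theory, and the count is still made separately. Sections 2 and 3 supply the parameters. They shorten the corresponding sections of \cite{P1}, from which we take the use of two-sided annihilators, the cutting by an idempotent and the normal form. What is new is Lemma \ref{key} and the deduction of the theorem from it.

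We use the definition in the form adopted in \cite{P1}.

\begin{definition}\label{def}
Characters $\{\chi_\alpha\}_{\alpha\in\Ax}$ of a finite group $G$ and a partition $\{K_\beta\}_{\beta\in\Bx}$ of $G$ form a \emph{supercharacter theory} if the characters are pairwise disjoint (equivalently, orthogonal) and

S1) $|\Ax|=|\Bx|$;

S2) every $\chi_\alpha$ is constant on every $K_\beta$;

S3) $\{1\}$ is one of the sets $K_\beta$.
\end{definition}

\section{The unit group and its orbits in a bimodule}

Let $A$ be a finite dimensional unital associative $\Fq$-algebra with radical $J$. We assume that $A$ is \emph{reduced}, that is, $A/J$ is commutative. By Wedderburn's principal theorem \cite[\S 11.6]{Pi}, $A=S\oplus J$ for a subalgebra $S$, and $S$ is a direct sum of fields $Se_1\oplus\dots\oplus Se_n$ with primitive idempotents $e_i$. We write $\bar a$ for the $S$-component of $a\in A$, and $a\equiv b$ if $a-b\in J$. Put $G=A^\times$, $H=S^\times$ and $N=1+J$, so that $G=H+J$.

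The group
$$\tG=\{(a,b)\in G\times G:\ a\equiv b\}$$
acts on every $A$-bimodule $M$ by $m\mapsto amb^{-1}$. We need the bimodules $A$, $J$ and the dual space $J^*$, where $(b\la a)(x)=\la(axb)$. (In \cite{P1} the pair $(ta,tb)$, with $t\in H$ and $a,b\in N$, is written $(t,a,b)$. The action on $J^*$ used there differs from ours by the interchange of $a$ and $b$, so the orbits are the same.)

For an idempotent $e\in A$ put $e'=1-e$ and $M_e=eMe$. Thus $J^*_e$ consists of the forms with $\la(x)=\la(exe)$. If $e\in S$, then $A_e=Se\oplus J_e$ is a reduced algebra with unit $e$, and it has its own group $\tG_e$. We place $\tG_e$ in $\tG$ by $(a,b)\mapsto(a+e',b+e')$. This does not change its action on $M_e$, and in the bimodule $A$ it fixes every element of $Se'$.

\begin{definition}
Let $e\in S$ be an idempotent. An element $m\in M_e$ is \emph{regular in $M_e$} if it lies in no $M_c$ with $c$ an idempotent of $A_e$ other than $e$.
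\end{definition}

Put $\Ann(m)=\{c\in A:\ cm=mc=0\}$. Replacing $c$ by $e-c$, we see that $m$ is regular in $M_e$ exactly when $\Ann(m)$ contains no nonzero idempotent of $A_e$.

Let $I(m)$ be the image of $\Ann(m)$ in $S$. It is an ideal: it is closed under addition, and for $c\in\Ann(m)$ the subset $cSc\subset\Ann(m)$ has image $\bar c^{\,2}S=\bar cS$. Hence $I(m)=Se'$ for a unique idempotent $e\in S$. We call $e$ the \emph{support} of $m$ and denote it by $\supp m$.

\begin{lemma}\label{supp}
Let $m\in M$, and let $e\in S$ be an idempotent.

1) The support is constant on $\tG$-orbits.

2) If $e=\supp m$, then the orbit of $m$ contains $eme$.

3) If $m\in M_e$, then $m$ is regular in $M_e$ if and only if $\supp m=e$.

4) If $m$ and $m_1$ commute with $e$ and lie in one $\tG$-orbit, then $eme$ and $em_1e$ lie in one $\tG_e$-orbit.
\end{lemma}

\begin{proof}
1) We have $\Ann(amb^{-1})=b\Ann(m)a^{-1}$ and $bca^{-1}\equiv c$.

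2) Choose $u\in J$ with $e'+u\in\Ann(m)$. Then $(1+u)m=em$ and $m(1+u)=me$, so $(1+u)m(1+u)=eme$.

3) Since $e'\in\Ann(m)$, the inequality $\supp m\ne e$ means that $e\bar c\ne0$ for some $c\in\Ann(m)$. A nonzero idempotent in $A_e\cap\Ann(m)$ is such a $c$, because it does not lie in $J$. Conversely, for such a $c$ the element $ece\in A_e\cap\Ann(m)$ is not nilpotent, as its image in $S$ is nonzero. Since $A$ is finite, some power of it is a nonzero idempotent.

4) Multiplying $am=m_1b$ by $e$ on both sides gives $(eae)(eme)=(em_1e)(ebe)$, and $(eae,ebe)\in\tG_e$.
\end{proof}

By 1) and 3), if one element of a $\tG_e$-orbit in $M_e$ is regular, then all are. We then call the orbit \emph{regular}.

\begin{corollary}\label{orbits}
Every $\tG$-orbit in $M$ contains $\omega$ for exactly one pair $(e,\omega)$, where $e\in S$ is an idempotent and $\omega$ is a regular $\tG_e$-orbit in $M_e$.
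\end{corollary}

\begin{proof}
Existence follows from 1)--3). By 1) and 3), $e$ is the support of the orbit, and then $\omega$ is unique by 4).
\end{proof}

\section{Superclasses}

For $\tau=(a,b)\in\tG$ and $g\in G$ put
$$R_\tau(g)=1+a(g-1)b^{-1}.$$
This is an action of $\tG$ on $G$ that preserves each coset $h+J$. Its orbits are the \emph{superclasses}.

Let $\Bx$ be the set of quadruples $\beta=(e,f,h,\omega)$ in which $e,f\in S$ are idempotents with $ef=0$, the element $h\in H$ satisfies $(h-1)S=fS$, and $\omega$ is a regular $\tG_e$-orbit in $J_e$.

\begin{proposition}\label{classes}
For $\beta\in\Bx$ the set $h+\omega$ lies in a single superclass $K_\beta$. The map $\beta\mapsto K_\beta$ is a bijection of $\Bx$ onto the set of superclasses.
\end{proposition}

\begin{proof}
Fix $h$, and with it $f$. Put $s=h-1$ and $d=1-f$. By Corollary \ref{orbits} for the algebra $A_d$, the pairs $(e,\omega)$ with $ef=0$ label the $\tG_d$-orbits in $J_d$. So it is enough to show that, for each superclass $K\subset h+J$, the set $Y=\{y\in J_d:\ h+y\in K\}$ is one $\tG_d$-orbit.

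Take $g\in K$ and write $g-1$ as a block matrix $(z_{ij})$ with respect to $1=f+d$. Then $z_{11}\equiv s$ has an inverse $v$ in $A_f$, the other blocks lie in $J$, and
$$
\begin{pmatrix}sv&0\\-z_{21}v&d\end{pmatrix}
\begin{pmatrix}z_{11}&z_{12}\\z_{21}&z_{22}\end{pmatrix}
\begin{pmatrix}f&-vz_{12}\\0&d\end{pmatrix}
=\begin{pmatrix}s&0\\0&z_{22}-z_{21}vz_{12}\end{pmatrix}.
$$
The outer factors belong to $N$, so $Y$ is nonempty. It is stable under $\tG_d$, because this group fixes $s$. Finally, if $y,y_1\in Y$, then Lemma \ref{supp}.4, applied to $s+y$, $s+y_1$ and the idempotent $d$, puts $y$ and $y_1$ in one $\tG_d$-orbit.
\end{proof}

\section{Supercharacters}

Fix a nontrivial character $c\mapsto\eps^c$ of the additive group of $\Fq$. For an idempotent $e\in S$ put $H_{e'}=\{h\in H:\ he=e\}$. Let $\la$ be regular in $J_e^*$, and let $\theta$ be a linear character of $H_{e'}$. Note that $h\la=\la h=\la$ for $h\in H_{e'}$. Following \cite{P1}, consider the subgroup
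$$G_\la=\{g\in H_{e'}+J:\ \la g=\la\}=\{h+x:\ h\in H_{e'},\ x\in J,\ \la x=0\}$$
and the function $\xi_{\theta,\la}(h+x)=\theta(h)\eps^{\la(x)}$ on it. This is a linear character, since $\la(hx_1+xh_1+xx_1)=\la(x_1)+\la(x)$ for $h+x$ and $h_1+x_1$ in $G_\la$. The \emph{supercharacters} are
$$\chi_{\theta,\la}=\Ind_{G_\la}^{G}\xi_{\theta,\la}.$$

We equip the complex functions on $G$ with the usual scalar product $(\phi,\phi_1)=|G|^{-1}\sum_g\phi(g)\overline{\phi_1(g)}$. Let $\Fc$ be the subspace of functions that are constant on superclasses. The orthogonal projection onto $\Fc$ is
$$P\phi=\frac1{|\tG|}\sum_{\tau\in\tG}\phi\circ R_\tau .$$

For arbitrary $h\in H$ and $\la\in J^*$ let $\psi_{h,\la}$ be the function with $\psi_{h,\la}(h+x)=\eps^{\la(x)}$ for $x\in J$, which is zero outside $h+J$. These functions form an orthogonal basis of the space of all functions on $G$, and each has squared norm $1/|H|$. If $s=h-1$ and $\tau=(a,b)$, then $R_\tau(h+x)=h+(asb^{-1}-s)+axb^{-1}$. Therefore
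\begin{equation}\label{monomial}
\psi_{h,\la}\circ R_\tau=\eps^{\la(asb^{-1}-s)}\,\psi_{h,\,b^{-1}\la a}.
\end{equation}
Let $Q$ denote averaging over the subgroup $1\times N$ of $\tG$; clearly $PQ=P$. This subgroup acts by $g\mapsto g+(g-1)u$, $u\in J$, so
\begin{equation}\label{oneside}
Q\psi_{h,\la}(g)=\psi_{h,\la}(g)\cdot\frac1{|J|}\sum_{u\in J}\eps^{\la((g-1)u)}
=\begin{cases}\psi_{h,\la}(g)&\text{if }\la g=\la,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The same holds for the subgroup $N\times1$, with the condition $g\la=\la$.

\begin{lemma}\label{key}
Let $\la$ be regular in $J_e^*$, and let $\Omega$ be its $\tG$-orbit.

1) If $h\notin H_{e'}$, then $P\psi_{h,\la}=0$.

2) If $h\in H_{e'}$, then $P\psi_{h,\la}$ has squared norm $1/(|H|\,|\Omega|)$, and $P\psi_{h,\mu}=P\psi_{h,\la}$ for all $\mu\in\Omega\cap J_e^*$.
\end{lemma}

\begin{proof}
Put $s=h-1$.

1) Suppose that $P\psi_{h,\la}\ne0$. Then the averages of $\psi_{h,\la}$ over $1\times N$ and over $N\times1$ are both nonzero. By (\ref{oneside}) there are $g_1,g_2\in h+J$ with $\la g_1=\la=g_2\la$. Then $(g_1-1)(g_2-1)\in\Ann(\la)$, so $s^2\in I(\la)$. By Lemma \ref{supp}.3, $I(\la)=Se'$. Hence $se=0$, that is, $h\in H_{e'}$.

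2) Let $\tau=(a,b)\in\tG$ be such that $\mu=b^{-1}\la a$ lies in $J_e^*$. Since $es=se=0$, we have $eas\in J$ and
$$\la(asb^{-1}-s)=\la(easb^{-1})=\mu(a^{-1}eas)=\mu(a^{-1}ease)=0.$$
By (\ref{monomial}), $\psi_{h,\la}\circ R_\tau=\psi_{h,\mu}$, and so $P\psi_{h,\mu}=P\psi_{h,\la}$. In particular, $\psi_{h,\la}\circ R_\tau=\psi_{h,\la}$ whenever $b^{-1}\la a=\la$. This happens for a proportion $1/|\Omega|$ of all $\tau$. For the other $\tau$, the function $\psi_{h,\la}\circ R_\tau$ is orthogonal to $\psi_{h,\la}$. Thus
\[(P\psi_{h,\la},P\psi_{h,\la})=(P\psi_{h,\la},\psi_{h,\la})=\frac1{|H|\,|\Omega|}.\qedhere\]
\end{proof}

\begin{proposition}\label{formula}
If $\la$ is regular in $J_e^*$, then
\begin{equation}\label{chi}
\chi_{\theta,\la}=|G:G_\la|\sum_{h\in H_{e'}}\theta(h)\,P\psi_{h,\la}.
\end{equation}
This character depends only on $\theta$ and on the $\tG_e$-orbit of $\la$.
\end{proposition}

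\begin{proof}
Let $\dot\xi$ be $\xi_{\theta,\la}$ extended by zero to $G$. By (\ref{oneside}),
$$\dot\xi=\sum_{h\in H_{e'}}\theta(h)\,Q\psi_{h,\la}.$$
In particular $\dot\xi$ is invariant under $1\times N$. Since $(a,b)=(1,ba^{-1})(a,a)$, it follows that
$$P\dot\xi(g)=\frac1{|G|}\sum_{a\in G}\dot\xi(aga^{-1})=\frac{\chi_{\theta,\la}(g)}{|G:G_\la|}.$$
As $PQ=P$, this gives (\ref{chi}). The last statement follows from Lemma \ref{key}.2, because $|G:G_\la|=|H:H_{e'}|\cdot|\la J|$ and $|b^{-1}\la aJ|=|\la J|$.
\end{proof}

Let $\Ax$ be the set of quadruples $\alpha=(e,f,\theta,\omega^*)$ in which $e\in S$ is an idempotent, $\theta$ is a linear character of $H_{e'}$, and $\omega^*$ is a regular $\tG_e$-orbit in $J_e^*$. The entry $f$ is determined by $\theta$: it is the sum of those $e_i\in Se'$ for which $\theta$ is nontrivial on $e_i'+(Se_i)^\times$. Put $\chi_\alpha=\chi_{\theta,\la}$ with $\la\in\omega^*$.

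\begin{theorem}[Panov]\label{main}
The characters $\{\chi_\alpha\}_{\alpha\in\Ax}$ and the sets $\{K_\beta\}_{\beta\in\Bx}$ form a supercharacter theory of $G=A^\times$.
\end{theorem}

\begin{proof}
Choose one form $\la\in\omega^*$ for each pair $(e,\omega^*)$. By Corollary \ref{orbits}, every $\tG$-orbit in $J^*$ contains exactly one chosen form. Consider the functions $P\psi_{h,\la}$ with $h\in H$ and $\la$ chosen. They span $\Fc$, since by (\ref{monomial}) every $P\psi_{h,\mu}$ is a multiple of one of them. They are pairwise orthogonal, since by (\ref{monomial}) $P\psi_{h,\la}$ is a combination of the $\psi_{h,\mu}$ with $\mu$ in the orbit of $\la$.

By Lemma \ref{key}, those with $h\in H_{e'}$ form an orthogonal basis of $\Fc$, and for a fixed $\la$ they have equal norms. Formula (\ref{chi}) passes from them to the $\chi_{\theta,\la}$ by a nonzero multiple of the character table of the abelian group $H_{e'}$. This is a square matrix with orthogonal rows. Hence \emph{the $\chi_\alpha$ form an orthogonal basis of $\Fc$.}

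So the $\chi_\alpha$ are pairwise disjoint. By Proposition \ref{classes}, the $K_\beta$ are the superclasses, each taken once. Thus they partition $G$, condition S2) holds, and $|\Ax|=\dim\Fc=|\Bx|$, which is S1). The superclass of $1$ is $\{1\}$, which is S3).
\end{proof}

\section{Supercharacter theory for groups of triangular type}

Now let $H$ be any subgroup of $S^\times$, and put $G=H+J$. Define $\tG$ and $H_{e'}$ by the same formulas as before, and form $\tG_e$ from the group $eH+J_e$. Omit the redundant entry $f$ from the parameters $\alpha$.

\begin{theorem}\label{general}
Theorem \ref{main} holds for every such group $G$.
\end{theorem}

\begin{proof}
The equality $H=S^\times$ served only to define that entry and to place $\tG_e$ in $\tG$. Instead, for $(a,b)\in\tG_e$ choose $t\in H$ with $te\equiv a$, and take the pair $(a+te',b+te')\in\tG$. It acts on $M_e$ as $(a,b)$ does and fixes every element of $Se'$. These are the only properties of the embedding that were used.
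\end{proof}

Taking $S=\Fq H$, with $H$ abelian of order prime to $q$, we obtain the theorem for finite groups of triangular type \cite[Theorem 4.5]{P2}. Taking $S=\Fq$ and $H=\{1\}$, we obtain the theory of Diaconis and Isaacs for algebra groups.

\end{document}
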